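\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\def\cC{\mathcal{C}}

\begin{document}

\title{Tangencies among $1$-intersecting curves\\ whose endpoints lie in few cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ curves in the plane, no three through a point, whose endpoints lie in $t$ cells of their arrangement. We show that if every two of the curves meet exactly once, then there are $O(n+t^3)$ tangencies. The linear bound conjectured by Pach therefore holds for all $t\le n^{1/3}$, whereas it was known for bounded $t$. If every two curves meet at most once, then there are at most $\frac12 n\log_2 n+O(n\log 2t+t^7)$ tangencies, and this is asymptotically exact for $t=n^{o(1)}$. Even for bi-infinite curves, where $t=1$, the best previous bound was $O(n^{3/2})$.
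\end{abstract}

\section{Introduction}

This paper is about tangencies in families of planar curves on which no monotonicity is imposed. A \emph{curve} is a Jordan arc. A family is \emph{$1$-intersecting} if any two of its curves have at most one common point, and \emph{precisely $1$-intersecting} if any two have exactly one. A common point is a \emph{crossing} if the branches of the two curves alternate around it. Otherwise it is a \emph{tangency}, and the curves \emph{touch}. We assume throughout that no three curves share a point and that no endpoint of a curve lies on another curve. We may also assume that the curves are polygonal. A \emph{cell} is a connected component of the complement of their union. Each endpoint is on the boundary of exactly one cell, and we say that it \emph{lies in} that cell. Logarithms are to base~$2$.

Point--line configurations with many incidences give $1$-intersecting families of $n$ curves with $\Omega(n^{4/3})$ tangencies~\cite{PS91,AK26}. Pach proposed that the situation changes when disjoint pairs are forbidden (see~\cite{AK23}).

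\begin{conj}[Pach]\label{conj}
A precisely $1$-intersecting family of $n$ curves has $O(n)$ tangencies.
\end{conj}

Ackerman and Keszegh~\cite{AK23} proved this for $x$-monotone curves. Gy\"orgyi, Hujter and Kisfaludi-Bak~\cite{GHK18} proved the bound $O(t^2n)$ when the endpoints lie in $t$ cells, which gives the conjecture for bounded $t$. Our first result makes the dependence on $t$ additive.

\begin{thm}\label{thm:precise}
A precisely $1$-intersecting family of $n$ curves whose endpoints lie in at most $t$ cells has $O(n+t^3)$ tangencies. In particular, Conjecture~\ref{conj} holds whenever $t=O(n^{1/3})$.
\end{thm}

We then find out how much is lost when disjoint pairs are allowed. The basic case is $t=1$, which is equivalent to that of bi-infinite curves. For it Fuladi and Saghafian~\cite{FS26} recently recorded the bounds $\Omega(n\log n)$ and $O(n^{3/2})$. We close this gap and determine the leading constant.

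\begin{thm}\label{thm:one}
A $1$-intersecting family of $n$ curves whose endpoints lie in one cell has at most $\frac n2\log(2n)$ tangencies. For bi-infinite $x$-monotone curves the bound improves to $\frac n2\log n$. Conversely, there are $1$-intersecting families of $n$ bi-infinite $x$-monotone curves with $\frac n2\log n$ tangencies if $n$ is a power of two, and with at least $\frac n2\log n-n$ tangencies for every $n$.
\end{thm}

\begin{thm}\label{thm:many}
A $1$-intersecting family of $n$ curves whose endpoints lie in at most $t$ cells has at most
\[
\tfrac12\, n\log n+O(n\log 2t+t^7)
\]
tangencies. Hence the maximum is $(\frac12+o(1))\,n\log n$ for $t=n^{o(1)}$, and it is $\Theta(n\log n)$ for all $t\le n^{1/7}$.
\end{thm}

These theorems do not settle Conjecture~\ref{conj} for unrestricted $t$.

We prove Theorem~\ref{thm:precise} by sorting the curves into $O(t^2)$ homotopy types. A parity argument shows that only boundedly many curves of each type need special care. For Theorem~\ref{thm:one} we observe that reconnecting two curves at a tangency keeps the family $1$-intersecting. It follows that a walk which may change curves at each tangency is determined by its two ends, and so a random such walk passes only logarithmically many tangencies. Theorem~\ref{thm:many} combines the two approaches in a universal cover.

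\paragraph{Related Work.}
Pach and Sharir~\cite{PS91} showed that the maximum for bi-infinite $x$-monotone $1$-intersecting curves is $\Theta(n\log n)$. For arbitrary $1$-intersecting curves, a result of Keszegh and P\'alv\"olgyi~\cite{KP21} gives $O(n^{7/4})$. Ackerman and Keszegh~\cite{AK26} improved this to $O(n^{5/3})$, and to $O(n^{3/2})$ for grounded families and for precisely $1$-intersecting families. We use the last of these bounds. For precisely $1$-intersecting bi-infinite curves the maximum is $n-1$ in the $x$-monotone case~\cite{AK26} and $n$ (for $n\ge3$) in general~\cite{FS26}. Without a bound on the number of intersections per pair, Pach, Rubin and Tardos~\cite{PRT18} showed that superlinearly many tangencies force asymptotically more crossing points.

Our count of homotopy types rests on a theorem of Przytycki~\cite{Prz15}. Reconnecting two strands is a standard operation on wiring diagrams. In that setting, a dyadic pattern like the one in our lower bound, with the same count $\frac n2\log n$, appears in the work of Ellenberg, Libedinsky, Plaza, Simental and Williamson on Bruhat intervals~\cite{ELPSW26}.

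\section{Proof of Theorem~\ref{thm:precise}}

For points $p,q$ of a curve $c$ we write $c(p,q)$ for the part of $c$ between them. A \emph{chord} of a closed disk $D$ is a curve in $D$ that meets $\partial D$ exactly at its two ends. Two chords with distinct ends and at most one common point cross if and only if their ends alternate on $\partial D$.

\subsection{Holes, types and bundles}\label{sec:types}

The notions of this subsection are also used in Section~\ref{sec:many}, so for now $\cC$ is any $1$-intersecting family whose endpoints lie in $t$ cells.

Work on the sphere and remove a small open disk, a \emph{hole}, from each of the $t$ cells. Inside each cell, extend the curves that end there to the boundary of its hole by pairwise disjoint arcs. This creates no intersections. Let $\Sigma$ be the sphere with the holes removed. By adding unused holes we may assume that $t\ge3$. On the boundary of each hole choose a \emph{base point} which is not an end of a curve.

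The universal cover of $\Sigma$ is a closed disk $D$ with a Cantor set removed from $\partial D$. The boundaries of the holes lift to open arcs of $\partial D$, which we call \emph{lines}. The lifts of the base points cut the lines into open arcs, which we call \emph{slots}. The deck group is a free group, and only its identity maps a slot to itself.

Consider a simple arc in $\Sigma$ that meets $\partial\Sigma$ exactly at its ends, neither of which is a base point. Each of its lifts is a chord of $D$, whose ends lie in an unordered pair of slots (possibly equal). The orbit of this pair under the deck group is the \emph{type} of the arc.

The lifts of the curves of $\cC$ form a $1$-intersecting family of chords, no three through a point. A \emph{bundle} is a nonempty set consisting of all such lifts with a given pair of slots. Each curve of the corresponding type has exactly one lift in the bundle. Indeed, if a deck transformation $g$ preserves a pair of slots, then $g^2$ is the identity, and hence so is $g$.

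We need the following result, in which the ends of arcs may slide along $\partial\Sigma$ during a homotopy. An arc is \emph{essential} if it cannot be homotoped into $\partial\Sigma$, that is, if its lifts join different lines.

\begin{thm}[Przytycki~\cite{Prz15}]\label{thm:prz}
For fixed $k$, a set of pairwise non-homotopic essential simple arcs in $\Sigma$, any two of which can be homotoped to meet at most $k$ times, has $O(t^{k+1})$ elements.
\end{thm}

\begin{lem}\label{lem:types}
Fix $k$. If the intersection of any two arcs in a set of simple polygonal arcs as above has at most $k$ connected components, then these arcs have $O(t^{k+1})$ types. In particular, the curves of $\cC$ have $O(t^2)$ types.
\end{lem}

\begin{proof}
A lift of an inessential arc has both ends on one line. They lie in equal or consecutive slots, since otherwise the lift would meet its own translate along that line. So inessential arcs have at most $2t$ types.

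Each component of the intersection of two arcs can be perturbed into at most one crossing. By Theorem~\ref{thm:prz} the essential arcs therefore fall into $O(t^{k+1})$ homotopy classes. Fix one class and lift all its arcs so that they join the same two lines $\ell$ and $\ell'$. Let $g$ be the deck transformation that shifts the slots of $\ell$ by one. The lines $g^i\ell'$ are distinct, and as $i$ grows they move monotonically along $\partial D\setminus\ell$ towards the end of $\ell$ to which $g$ shifts.

Let $\alpha,\beta$ be two arcs of the class, with lifts $\tilde\alpha,\tilde\beta$, and suppose that on $\ell$ the end of $\tilde\beta$ is $j$ slots beyond that of $\tilde\alpha$. Then the ends of $\tilde\alpha$ alternate with those of $g^{-i}\tilde\beta$ for $i=1,\dots,j-1$. So $\tilde\alpha$ meets $j-1$ different lifts of $\beta$, and these account for different components of $\alpha\cap\beta$. Thus $j\le k+1$. The same holds on $\ell'$, so the class contains at most $(k+2)^2$ types.
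\end{proof}

\subsection{Bounding the number of tangencies}

Now let $\cC$ be precisely $1$-intersecting. Two of its curves then touch exactly when they do not cross, so touching is a matter of parity. We will see that this forces the curves of one type to have nearly the same neighbors. We use two known results.

\begin{thm}\label{thm:known}
A precisely $1$-intersecting family of $m$ curves has
\begin{enumerate}
\item[(a)] $O(m^{3/2})$ tangencies~\cite{AK26};
\item[(b)] $O(m)$ tangencies if its endpoints lie in at most two cells~\cite{GHK18}.
\end{enumerate}
\end{thm}

By (a) there is an absolute constant $s$ such that the \emph{tangencies graph} of $\cC$, whose edges are the touching pairs, contains no $K_{s,s}$. Call a curve a \emph{loop} if both its ends are on the same hole. The bisection in the next proof is as in~\cite[Lemma~15]{FS26}.

\begin{prop}\label{prop:loops}
After increasing the number of holes to at most $2st$, we may assume that there are no loops.
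\end{prop}

\begin{proof}
Consider a hole with $k\ge1$ loops. Cut its boundary into two arcs, each containing $k$ of the $2k$ ends of these loops. If $r$ loops have both ends on the first arc, then also $r$ loops have both ends on the second. All these loops are chords of the disk complementary to the hole. A loop of the first kind cannot cross one of the second kind, so it touches it. Hence $r<s$.

Make one more cut between the two ends of each of these $2r$ loops. We get at most $2s$ arcs, none of which contains both ends of a curve. Replace the hole by one smaller hole for each arc, and extend the curves to the new holes by disjoint arcs inside the old one.
\end{proof}

We keep writing $t$ for the new number of holes, and define types with respect to them. Let $A$ be the set of curves of one type, and let $P\ne Q$ be the holes that they join. Reading their ends along $\partial P$, starting from the base point, gives a linear order of $A$. Reading them along $\partial Q$ gives a second one.

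\begin{prop}\label{prop:prefix}
Let $b\in\cC$ have at most one end on $\partial P\cup\partial Q$. Then the curves of $A$ that touch $b$ form a prefix or a suffix of one of the two orders.
\end{prop}

\begin{proof}
Let $a,a'\in A$ be distinct, and lift them to chords $\tilde a,\tilde a'$ of one bundle. Let $I\subset\partial P$ and $J\subset\partial Q$ be the arcs between their ends that avoid the base points. These lift to the arcs $\tilde I,\tilde J$ between the ends of $\tilde a$ and $\tilde a'$ within the two slots. For any lift $\tilde b$ of $b$, the number of its crossings with $\tilde a$ and $\tilde a'$ together has the parity of the number of its ends in $\tilde I\cup\tilde J$.

Sum over all lifts of $b$. We find that $b$ crosses exactly one of $a,a'$ if and only if it has an end in $I\cup J$. So if $b$ has no end on $\partial P\cup\partial Q$, then it touches all of $A$ or none of it. Otherwise its end splits one of the two orders into a prefix and a suffix, and $b$ touches exactly the curves in one of these parts if both are nonempty, and all or none of $A$ if one is empty.
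\end{proof}

Call a curve \emph{special} if it is among the first $s$ or the last $s$ curves of its type in one of the two orders. We count the tangencies in three groups.

First consider tangencies between curves that join the same pair of holes. Applying Theorem~\ref{thm:known}(b) to each pair of holes bounds their total number by $O(n)$.

Next consider the other tangencies that involve a non-special curve $a$, and let $A$ be the set of curves of its type. The second curve $b$ does not join the same two holes as $a$ and is not a loop, so Proposition~\ref{prop:prefix} applies. Since $b$ touches $a$, it touches all of the first $s$ or all of the last $s$ curves of $A$ in one of the two orders. As there is no $K_{s,s}$, each of these four possibilities occurs for fewer than $s$ curves $b$. This group therefore has fewer than $4sn$ tangencies.

The remaining tangencies are between special curves. There are $O(t^2)$ special curves by Lemma~\ref{lem:types}, so by Theorem~\ref{thm:known}(a) they have $O(t^3)$ tangencies. This proves Theorem~\ref{thm:precise}.

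\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

A sphere with one hole is a disk. So in this section $\cC$ is a $1$-intersecting family of $n$ chords of a disk $D$, with $T$ tangencies.

\subsection{The upper bound}

Let $a$ and $b$ touch at $p$. Name their parts from $p$ to $\partial D$ so that they leave $p$ in the cyclic order $a^-,a^+,b^+,b^-$. We call $\{a^-,b^-\}$ and $\{a^+,b^+\}$ the two \emph{directions} at $p$. To \emph{switch} at $p$ is to replace $a$ and $b$ by $a^-\cup b^+$ and $b^-\cup a^+$.

\begin{lem}\label{lem:switch}
Switching at a tangency gives a $1$-intersecting family of $n$ chords.
\end{lem}

\begin{proof}
The two new curves are chords and meet only at $p$. Suppose that another chord $c$ meets one of them twice, say at $x\in a^-$ and at $y\in b^+$. Then
\[
a(x,p)\cup b(p,y)\cup c(y,x)
\]
is a Jordan curve in the interior of $D$. At $p$ it separates $a^+$ from $b^-$, so one of these two starts inside it. That part must meet the Jordan curve again on its way to $\partial D$. But the only common points among $a,b,c$ are $p$, $x$ and $y$, and neither $a^+$ nor $b^-$ contains $x$ or $y$.
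\end{proof}

A switch changes nothing near the other intersection points. We can thus switch, one by one, at any set $S$ of tangency points of $\cC$, and obtain a $1$-intersecting family $\cC_S$ of $n$ chords. Each tangency point $p$ of $\cC$ lies on two chords of $\cC_S$. They match the two branches in one direction with the two branches in the other, and which of the two matchings they use depends only on whether $p\in S$. A \emph{route} is a chord of $\cC_S$ for some $S$.

\begin{prop}\label{prop:unique}
Distinct routes do not have the same pair of ends.
\end{prop}

\begin{proof}
Suppose that routes $R\ne R'$ both go from $z$ to $z'$. They agree up to some tangency point $p$, which they leave along the two branches of one direction. Let $q$ be the first point of $R$ after $p$ that lies on $R'(p,z')$. Apart from $p$ and $q$, the arcs $R(p,q)$ and $R'(p,q)$ have no common point. So there is a set $S$ that makes the same choices as $R$ inside the first arc and the same choices as $R'$ inside the second. Each of the two arcs then lies on a chord of $\cC_S$. These are the two different chords through $p$, because the arcs leave $p$ in the same direction. They meet again at $q$, contradicting Lemma~\ref{lem:switch}.
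\end{proof}

Choose $S$ uniformly at random. For each of the $2n$ ends $z$, let $R_z$ be the chord of $\cC_S$ that ends at $z$. For a route $R$, let $\lambda(R)$ be the number of tangency points of $\cC$ on it. If $R$ ends at $z$, then $R_z=R$ exactly when $S$ makes a prescribed choice at each of these points, which has probability $2^{-\lambda(R)}$. Hence $\mathbb{E}\,2^{\lambda(R_z)}$ is the number of routes that end at $z$. By Proposition~\ref{prop:unique} this is at most $2n$, and Jensen's inequality gives
\[
\mathbb{E}\,\lambda(R_z)\le\log(2n).
\]
For every $S$, each tangency point lies on two chords and each chord has two ends. Therefore
\[
4T=\sum_z\mathbb{E}\,\lambda(R_z)\le 2n\log(2n).
\]

If the curves are bi-infinite and $x$-monotone, take $D$ to be a large rectangle. The two directions at each tangency are left and right, so every route joins a left end to a right end. At most $n$ routes then end at $z$, and we get $4T\le 2n\log n$.

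\subsection{The lower bound}

The order of magnitude $n\log n$ is due to Pach and Sharir~\cite{PS91}. We give a construction from which the constant can be read off.

The curves are indexed by the strings in $\{0,1\}^k$. For $i=1,\dots,k$, let $<_i$ be the lexicographic order that reads the coordinates in the sequence
\[
1,2,\dots,i-1,\ k,k-1,\dots,i.
\]
Two strings that differ only in coordinate $i$ are consecutive in $<_i$. On the line $x=i$ place one point for each such pair, from bottom to top according to $<_i$. On the lines $x=0$ and $x=k+1$ place one point for each string, according to $<_1$ and $<_k$, respectively. The curve of a string is the polygonal path through its $k+2$ points, continued by horizontal rays. For generic heights no three curves share a point.

Let $\Delta$ be the set of coordinates in which two given strings differ. Their order in $<_i$ is decided by coordinate $\max\Delta$ if $i\le\min\Delta$, and by coordinate $\min\Delta$ otherwise. If $|\Delta|\ge2$, the two curves share none of the chosen points and change order at most once, so they cross once or are disjoint. If $\Delta=\{i\}$, they never change order, and they touch on the line $x=i$. So the family is $1$-intersecting, and its tangencies graph is the $k$-dimensional cube, with $k2^{k-1}$ edges.

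For general $n\le 2^k$, keep the curves indexed by the binary expansions of $0,\dots,n-1$. The number of tangencies equals the total number of ones in these expansions. The digit of value $2^j$ equals one at least $n/2-2^{j-1}$ times. Summing over $0\le j<\lfloor\log n\rfloor$ gives at least $\frac n2\log n-n$. This proves Theorem~\ref{thm:one}.

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

We lift the curves as in Section~\ref{sec:types}. The main term comes from Theorem~\ref{thm:one}, applied to each bundle. The ends of touching chords from different bundles are separated by a lift of a base point, and we first prove a lemma that exploits this.

\subsection{Tangencies separated by marked points}

Consider a finite $1$-intersecting family of chords of $D$. A \emph{directed tangency} $e$ is a tangency together with one of its two directions, which we write as $\{a^+,b^+\}$. Its \emph{gap} is the open arc of $\partial D$ between the ends of $a^+$ and $b^+$ that contains no other end of $a$ or $b$. Its \emph{wedge} is the region bounded by $a^+$, $b^+$ and the gap.

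A \emph{flank} is a chord with a choice of an orientation and of a side. The directed tangency $e$ lies on the flank of $a$ that is oriented towards $a^+$ and faces $b$, and on the analogous flank of $b$. The orientation of a flank orders the directed tangencies on it.

\begin{prop}\label{prop:gaps}
If $e_1$ comes after $e$ on its flank of $a$, and $e_2$ comes after $e$ on its flank of $b$, then the gaps of $e_1$ and $e_2$ are disjoint subsets of the gap of $e$.
\end{prop}

\begin{proof}
Let $p,p_1,p_2$ be the points of $e,e_1,e_2$. Let $c^+$ and $d^+$ be the parts of the other chords at $p_1$ and $p_2$, taken in the directions of $e_1$ and $e_2$.

After switching at $p_1$, the arc $a(p,p_1)\cup c^+$ lies on a chord that meets $b$ at $p$. By Lemma~\ref{lem:switch}, $c^+$ is disjoint from $b$. It meets $a$ only at $p_1$, where it enters the wedge of $e$, so it stays in the wedge and ends in the gap of $e$. Likewise $d^+$ is disjoint from $a$ and stays in the wedge.

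Now switch at both $p_1$ and $p_2$. Then $a(p,p_1)\cup c^+$ and $b(p,p_2)\cup d^+$ lie on the two chords through $p$, so $c^+$ and $d^+$ are disjoint. Thus they cut disjoint regions off the wedge of $e$. These regions are the wedges of $e_1$ and $e_2$.
\end{proof}

\begin{lem}\label{lem:marks}
Let $K\ge1$ points of $\partial D$ be marked. A $1$-intersecting family of $N$ chords has at most $4N(1+\log K)$ directed tangencies whose gap contains a marked point.
\end{lem}

\begin{proof}
If the gap contains $w\ge1$ marked points, call $\lfloor\log w\rfloor$ the \emph{level} of the directed tangency. Two disjoint gaps of level $i$ contain at least $2^{i+1}$ marked points. So by Proposition~\ref{prop:gaps} each directed tangency is the last one of its level on at least one of its two flanks. There are $4N$ flanks and at most $1+\log K$ levels.
\end{proof}

\subsection{Bundles with a common slot}

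Let $\cC$ be as in Theorem~\ref{thm:many}. Every tangency of $\cC$ lifts to a tangency of two chords of $D$, uniquely up to a deck transformation. The two chords may be in the same bundle, in different bundles with a common slot, or in bundles with no common slot. In the last case we call the bundles \emph{remote}.

Choose one \emph{representative} bundle for each type. Their sizes $n_i$ sum to $n$, and every tangency of the first kind has a lift in one of them. By Theorem~\ref{thm:one} the number of such tangencies is at most
\begin{equation}\label{eq:same}
\sum_i\frac{n_i}{2}\log(2n_i)\le\frac n2\log(2n).
\end{equation}

For the second kind, choose one slot $\sigma$ over each hole, and let $F_\sigma$ be the set of lifts with an end in $\sigma$. Then $\sum_\sigma|F_\sigma|\le2n$, and every tangency of the second kind has a lift in some $F_\sigma$. At most two pairs of slots of a given type contain $\sigma$. By Lemma~\ref{lem:types}, the ends of the chords of $F_\sigma$ therefore lie in $O(t^2)$ slots. Mark the endpoints of these slots. If neither gap of a tangency in $F_\sigma$ contains a marked point, then its two chords are in the same bundle. By Lemma~\ref{lem:marks} the number of tangencies of the second kind is
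\begin{equation}\label{eq:common}
O(n\log t).
\end{equation}

\subsection{Remote bundles}

For remote bundles $B$ and $B'$, let $T(B,B')$ be the number of tangencies between them. Let $N(B,B')$ be the number of chords of $B$ that touch some chord of $B'$.

\begin{prop}\label{prop:pair}
$T(B,B')\le 4\bigl(N(B,B')+N(B',B)\bigr)$.
\end{prop}

\begin{proof}
Let $\sigma,\sigma'$ be the slots of $B$. Touching chords have non-alternating ends. So if $T(B,B')>0$, then both slots of $B'$ lie on one component $\omega$ of $\partial D\setminus(\sigma\cup\sigma')$. Mark an endpoint of $\omega$. It lies in a gap of every tangency between $B$ and $B'$. Apply Lemma~\ref{lem:marks}, with $K=1$, to the chords involved in these tangencies.
\end{proof}

\begin{prop}\label{prop:envelope}
For every bundle $B$ we have $\sum_{B'}N(B,B')\le 2|B|+O(t^5)$, where the sum is over the bundles remote from $B$.
\end{prop}

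\begin{proof}
Let $\sigma,\sigma'$ be the slots of $B$, and let $\omega$ be one of the at most two components of $\partial D\setminus(\sigma\cup\sigma')$. It suffices to show that the bundles with both slots on $\omega$ contribute at most $|B|+O(t^5)$.

The chords of $B$ and $\partial D$ form a $2$-connected plane graph. Its face $\Phi\subset D$ incident to $\omega$ is therefore bounded by a Jordan curve, which consists of $\omega$ and a path $\pi$. Orient $\omega$ and $\pi$ away from the same endpoint. A lift with both ends on $\omega$ crosses no chord of $B$, so it lies in the closure of $\Phi$. List the tangencies between such lifts and the chords of $B$ in their order along $\pi$. We prove three facts about this list.

\medskip\noindent
(i) \emph{The tangencies on one chord of $B$ are consecutive.}
Suppose that $x,y,z$ occur in this order, with $x,z$ on $a\in B$ and $y$ on another chord $a'\in B$. Join $x$ to $z$ by an arc $\delta$ through $\Phi$. It splits $\Phi$ into two parts, which lie on opposite sides of the Jordan curve $\delta\cup a(x,z)$. One part has $\omega$ on its boundary and the other has $y$. So $y$ is inside this Jordan curve. Both parts of $a'$ from $y$ to $\partial D$ must leave it, and they avoid $\Phi$. Hence $a'$ meets $a$ twice, a contradiction.

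\medskip\noindent
(ii) \emph{Along the list, both ends of the touching lift move weakly forward on $\omega$.}
Let distinct lifts $b$ and $c$ touch $\pi$ at $x$ and $y$, with $x$ before $y$. Let their ends on $\omega$ be $b_1<b_2$ and $c_1<c_2$. If $c_2<b_2$, then the ends of $b(x,b_2)$ alternate on $\partial\Phi$ with those of $c(y,c_1)$ and with those of $c(y,c_2)$. Since $y\notin b$, this gives two common points of $b$ and $c$. Thus $b_2<c_2$, and symmetrically $b_1<c_1$.

\medskip\noindent
(iii) \emph{The ends of the touching lifts lie in $O(t^5)$ slots.}
For each tangency of two curves $a,b\in\cC$, form the arcs $a^-\cup b^+$ and $b^-\cup a^+$ in $\Sigma$. These arcs are simple, and each consists of two subcurves of members of $\cC$. So the intersection of any two of them has at most four components, and by Lemma~\ref{lem:types} they have $O(t^5)$ types. Each end of a lift that touches a chord of $B$ is joined to $\sigma$ or $\sigma'$ by a lift of one of these arcs. Since at most two pairs of slots of a given type contain a given slot, (iii) follows.

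\medskip
By (i), the chord of $B$ changes at most $|B|-1$ times along the list. By (ii) and (iii), the bundle of the touching lift changes $O(t^5)$ times. So at most $|B|+O(t^5)$ different pairs of a chord and a bundle occur, as required.
\end{proof}

In the next sums $B$ ranges over the representative bundles and $B'$ over the bundles remote from $B$. Each orbit of ordered pairs of remote bundles then occurs exactly once, so $\sum_{B,B'} N(B',B)=\sum_{B,B'} N(B,B')$. There are $O(t^2)$ representatives. By Propositions~\ref{prop:pair} and~\ref{prop:envelope}, the number of tangencies of the third kind is at most
\[
\sum_{B,B'}T(B,B')\le 8\sum_{B,B'}N(B,B')\le 16n+O(t^7).
\]
Together with~\eqref{eq:same} and~\eqref{eq:common}, this gives the upper bound of Theorem~\ref{thm:many}. The matching lower bounds come from Theorem~\ref{thm:one}.

\section{Discussion}

When the endpoints lie in at most $n^{1/7}$ cells, the maximum number of tangencies is $\Theta(n)$ for precisely $1$-intersecting families and $\Theta(n\log n)$ for $1$-intersecting families. In this range, the assumption in Conjecture~\ref{conj} that all pairs meet saves exactly a logarithmic factor.

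We have not tried to optimize the powers of $t$. Some power is needed in Theorem~\ref{thm:many}, since $t/2$ curves can already have $\Omega(t^{4/3})$ tangencies. The proof of Theorem~\ref{thm:precise} shows that all but $O(n)$ tangencies occur within a subfamily of $O(t^2)$ curves. Any bound $O(m^{\gamma})$ for general precisely $1$-intersecting families of $m$ curves therefore gives $O(n+t^{2\gamma})$.

For one cell and $n$ a power of two, the upper and lower bounds of Theorem~\ref{thm:one} differ by $n/2$. Monotonicity does matter here, since three chords can touch pairwise~\cite{FS26} and $3>\frac32\log3$. We do not know the correct linear term.

Finally, our arguments use both endpoints of every curve. Does Conjecture~\ref{conj} hold for grounded families, in which only one endpoint of each curve is required to lie in a common cell?

\end{document}
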